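\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\prelie}{\mathrm{PreLie}}
\newcommand{\prelieh}{\mathrm{CycPreLie}}
\newcommand{\lie}{\mathrm{Lie}}
\newcommand{\lieh}{\mathrm{CycLie}}
\newcommand{\freeop}{\mathrm{FreeOp}}
\newcommand{\comm}{\mathrm{Comm}}
\newcommand{\ass}{\mathrm{Assoc}}
\newcommand{\refl}{\mathrm{Reflex}}
\newcommand{\indec}{\mathrm{Indec}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\preP}{\mathrm{Pre}\mathcal{P}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sym}{\mathfrak{S}}
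\newcommand{\sous}{\triangleleft}
\newcommand{\bp}[2]{\langle #1\,,\,#2 \rangle}
\newcommand{\bl}[2]{( #1\,,\,#2 )}
\newcommand{\hada}{\odot}
\newcommand{\one}{\mathbf{1}}

\title{Cyclic Lie generators of the PreLie operad\\ over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove Chapoton's two conjectures on the $\prelie$ operad in their
  original form: his explicit inclusion of the cyclic Lie module
  induces an isomorphism $\lie\circ\freeop(\lieh)\simeq\prelie$ over
  $\QQ$. We compute the index of this map over $\ZZ$ in every arity,
  and determine the commutative rings over which each conjecture
  holds. His description of the Lie indecomposables of $\prelie$ is
  shown to hold over every ring, with an explicit inverse. Finally, we
  characterise the operads whose splitting has a factorisation of the
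  same kind.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

The purpose of this article is to describe the $\prelie$ operad as a
left module over the $\lie$ operad, by explicit maps and with arbitrary
coefficients. The operad $\prelie$ has a basis of rooted trees
\cite{CL}, and the commutator of the pre-Lie product $\sous$ is a Lie
bracket. Foissy \cite{foissy} discovered that the Lie algebra of rooted
trees is free. Versions of this result for $\sym$-modules are due to
Chapoton \cite{ch_free} and to Bergeron and Livernet \cite{BLiv}, who
also gave a combinatorial basis. Over $\QQ$ one thus has
$\prelie\simeq\lie\circ\indec$, where $\indec$ is the quotient of
$\prelie$ by the span of the brackets.

Chapoton studied $\indec$ in \cite{ch_fine}, again over $\QQ$. His main
theorem is an explicit isomorphism
\begin{equation*}
  \mu:\refl\hada\prelieh\longrightarrow\indec_{\geq2},
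\end{equation*}
where $\prelieh$ comes from the anticyclic structure of $\prelie$. He
also constructed an inclusion $\lambda$ of the cyclic Lie module
$\lieh$ in $\prelie$, and made two conjectures about the sub-operad $M$
generated by its image: that $M$ freely generates $\prelie$ as a left
$\lie$-module, and that $M$ is the free operad on $\lieh$. Together,
they assert that the map
\begin{equation*}
  \Phi:\lie\circ\freeop(\lieh)\longrightarrow\prelie
\end{equation*}
induced by $\lambda$ is bijective.

The freeness of the sub-operad generated by the binary operation
$a\sous b+b\sous a$ is a theorem of Bergeron and Loday \cite{BLod}. The
closest earlier result is that of Dotsenko \cite{dotsenko}: in
characteristic zero, there exists an isomorphism of left $\lie$-modules
between $\lie\circ\freeop(\lieh)$ and $\prelie$. In that work $\lieh$
arises from the span of the symmetrised products of two Lie elements,
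after passing to an associated graded module. The span itself is larger
than $\lieh$ (its dimension in arity $3$ is $3$ instead of $1$), and
the map $\lambda$ is not considered. Laubie \cite{laubie} has extended
this approach to several pre-Lie products with a common bracket. Our
proofs are independent of these two articles.

Our main result, Theorem \ref{th_index}, concerns the map $\Phi$
itself. Over $\ZZ$ it is injective, and its cokernel in arity $n$ is
finite of order
\begin{equation*}
  \prod_{k=2}^n\Big(\frac{k}{k-1}\Big)^{a(n,k)},\qquad
  a(n,k)=\frac1k\sum_{j=0}^k(-1)^j\binom kj(n+1-j)^n .
\end{equation*}
Both conjectures follow. We then find their exact range in Section
\ref{sec_rings}: over a commutative ring $R$, the first holds if and
only if $R$ is a $\QQ$-algebra, and the second if and only if $R$ has no
additive torsion. Two statements do survive over every ring. The map
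$\mu$ is always an isomorphism (Theorem \ref{th_mu}), and if the
symmetric group actions are forgotten, the factorisation of $\prelie$
holds with explicit monomials as generators (Theorem \ref{th_mono}).

The proof reduces the study of $\Phi$ to that of the kernel of the
Dynkin map on words. This reduction makes sense for the splitting
$\preP$ of any connected operad $\PP$ in characteristic zero. In
Section \ref{sec_split} we obtain a surjection
$\PP\circ\freeop(Y)\to\preP$, with a necessary and sufficient condition
for it to be bijective. The condition holds for the dendriform and
L-dendriform operads.

\section{General setting and notations}

We refer to \cite{LV} for operads. Coefficients are in $\ZZ$ unless
another ring is named, and index sets are finite sets of positive
integers.

A \textbf{collection} $P$ is a family of abelian groups $P(I)$,
functorial for increasing bijections. We write $P(n)$ for
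$P(\{1,\dots,n\})$ and call $|I|$ the arity. Every $\sym$-module has an
underlying collection. Set
\begin{align*}
  (P\otimes Q)(I)&=\bigoplus_{I=J\sqcup K}P(J)\otimes Q(K),\qquad
  (P\hada Q)(I)=P(I)\otimes Q(I),\\
  (P\circ Q)(I)&=\bigoplus P(k)\otimes Q(B_1)\otimes\dots\otimes Q(B_k).
\end{align*}
In the last formula $Q(\emptyset)=0$, and the sum runs over the
partitions of $I$, with blocks numbered so that
$\min B_1<\dots<\min B_k$. This is the shuffle composition of
\cite{DK}. It is associative, and $-\circ Q$ commutes with $\oplus$ and
$\otimes$. For $\sym$-modules, these products are the collections
underlying the usual ones. Elements appearing together in a product
always have disjoint index sets. Composition of maps is written by
juxtaposition.

The unit for $\circ$ is $S_1$, equal to $\ZZ$ in arity $1$ and zero
elsewhere. The generator of $S_1(\{i\})$ is written $i$. We set
$\comm(I)=\ZZ$ for all $I$, including the empty set.

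If $Y$ vanishes in arities $0$ and $1$, the free shuffle operad
$F=\freeop(Y)$ is given recursively by
\begin{equation}
  \label{eq_free}
  F=S_1\oplus(Y\circ F).
\end{equation}
We denote by $g:Y\circ F\to F$ the inclusion. When $Y$ is an
$\sym$-module, $F$ is the usual free operad on $Y$.

For a collection $P$ of free abelian groups of finite rank, let
$r_P=\sum_n\operatorname{rank}P(n)\,x^n/n!$. A morphism $f:P\to Q$ of
such collections is an \textbf{isogeny} if it is injective with finite
cokernel in every arity. The order of this cokernel is its
\textbf{index}, and we set
\begin{equation*}
  \ind(f)=\sum_n\log\big|Q(n)/f(P(n))\big|\,\frac{x^n}{n!}.
\end{equation*}

\begin{lemma}
  \label{lem_ind}
  A composite of isogenies is an isogeny, and their series $\ind$ add.
  If $f:P\to Q$ is an isogeny, so are the three maps below, and
  \begin{gather*}
    \ind(\id_{S_1}\otimes f)=x\ind(f),\qquad
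    \ind(f\circ\id_F)=\ind(f)(r_F),\\
    \ind(\id_{\comm}\circ f)=\exp(r_P)\ind(f).
  \end{gather*}
  If $f$ preserves an additional grading, then adding to $f$ a map that
  strictly lowers the degree gives an isogeny with the same index.
\end{lemma}
\begin{proof}
  The index is the absolute value of a determinant. It suffices to use
  block triangular matrices and the rule
  $\det(A\otimes B)=(\det A)^b(\det B)^a$ for matrices of sizes $a$ and
  $b$. In the third formula, the partitions with $k\geq1$ blocks
  contribute $\ind(f)\,r_P^{k-1}/(k-1)!$.
\end{proof}

We will use the series $T=\sum_{n\geq1}n^{n-1}x^n/n!$ and
$m=1-e^{-T}$. From $T=xe^T$ and Lagrange inversion, one has
\begin{equation}
  \label{eq_T}
  T'=\frac1{(1-m)(1-T)},\qquad
  T'e^{-jT}=\sum_{n\geq0}(n+1-j)^n\frac{x^n}{n!}.
\end{equation}
The case $j=1$ gives $m=\sum_{n\geq1}(n-1)^{n-1}x^n/n!$.

\section{The $\lie$ operad}

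Let $\ass(I)$ be the span of the words using each letter of $I$ once.
The empty word is allowed, and $\ass_+$ is the span of the nonempty
words. We regard $\lie$ as contained in $\ass_+$. The Dynkin map
$D:\ass_+\to\lie$ is
\begin{equation*}
  D(i_1i_2\cdots i_n)=[\cdots[i_1,i_2],\dots,i_n].
\end{equation*}
The following classical facts hold over $\ZZ$, see \cite{reutenauer}.
\begin{itemize}
\item[(L1)] The elements $D(w)$, for the words $w$ beginning with
  $\min I$, form a basis of $\lie(I)$. Each is the sum of $w$ and a
  combination of words not beginning with $\min I$.
\item[(L2)] (Dynkin--Specht--Wever) One has $D(u)=nu$ for $u\in\lie(n)$.
\item[(L3)] (Poincar\'e--Birkhoff--Witt) Multiplication in the order of
  the blocks is an isomorphism of collections $\comm\circ\lie\to\ass$.
\end{itemize}

The $\sym$-module $\lieh$ is generated by symbols $\bl uv$, bilinear and
symmetric in $u,v\in\lie$, subject to $\bl{[u,v]}w=\bl u{[v,w]}$. For
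$i\in I$, the map $v\mapsto\bl iv$ from $\lie(I\setminus\{i\})$ to
$\lieh(I)$ is surjective by this relation. It is injective over $\QQ$
because $\lie$ is a cyclic operad \cite{GK}, hence also over $\ZZ$. We
can therefore define $\ell_i$ by $\ell=\bl i{\ell_i}$.

The next lemma is a form of the exact sequence of Whitehouse
\cite{whitehouse}.

\begin{lemma}
  \label{lem_wh}
  For $n\geq2$, the maps $\ell\mapsto\sum_i\ell_i\otimes i$ and
  $u\otimes i\mapsto[u,i]$ form an exact sequence
  \begin{equation*}
    0\to\lieh(n)\to(\lie\otimes S_1)(n)\to\lie(n)\to0 .
  \end{equation*}
\end{lemma}
\begin{proof}
  If $\ell=\bl uv$ with $u\in\lie(J)$, then
  $\sum_{i\in J}[i,\ell_i]=[u,v]$. This is clear for $|J|=1$. If
  $u=[a,b]$, then $\ell=\bl a{[b,v]}=\bl b{[v,a]}$, so by induction the
  sum is $[a,[b,v]]+[b,[v,a]]=[u,v]$. Exchanging $u$ and $v$ and adding
  shows that the composite of the two maps is zero. The first map is
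  split injective and the second is surjective. The ranks are $(n-2)!$,
  $n(n-2)!$ and $(n-1)!$, whence exactness.
\end{proof}

To any morphism of collections $\kappa:Y\to\ass_+$ we associate
\begin{equation*}
  \Theta:\lie\oplus(Y\otimes\ass)\longrightarrow\ass_+,\qquad
  (u,\,y\otimes w)\longmapsto u+\kappa(y)w .
\end{equation*}
We need two examples. The first is $Y=\lieh$ with
\begin{equation}
  \label{eq_kappa}
  \kappa(\ell)=\sum_i i\,\ell_i=\sum_i\ell_i\,i,
\end{equation}
where the two sums agree by Lemma \ref{lem_wh}.

\begin{proposition}
  \label{prop_theta}
  For the morphism \eqref{eq_kappa}, $\Theta$ is an isogeny and
  \begin{equation*}
    \ind(\Theta)=\frac1{1-x}\sum_{k\geq2}\log\Big(\frac k{k-1}\Big)\frac{x^k}k .
  \end{equation*}
\end{proposition}
\begin{proof}
  Let $K=\ker D$, a right ideal of $\ass$. In arity $n\geq2$, separating
  the last letter identifies $\ass_+$ with $\ass_+\otimes S_1$, and $D$
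  with the surjection $D\otimes\id$ followed by the bracket. Lemma
  \ref{lem_wh} gives an exact sequence
  \begin{equation*}
    0\to(K\otimes S_1)(n)\to K(n)\to\lieh(n)\to0 .
  \end{equation*}
  By (L2), $D\otimes\id$ sends $\kappa(\ell)$ to
  $(n-1)\sum_i\ell_i\otimes i$. So $\kappa(\ell)$ lies in $K(n)$ and has
  image $(n-1)\ell$ in $\lieh(n)$. On the other hand,
  \begin{equation*}
    \lieh\otimes\ass=\big((\lieh\otimes\ass)\otimes S_1\big)\oplus\lieh .
  \end{equation*}
  By induction on $n$, the restriction $\lieh\otimes\ass\to K$ of
  $\Theta$ is an isogeny, whose indices satisfy $c_1=1$ and
  $c_n=c_{n-1}^n(n-1)^{(n-2)!}$.

  The map $\lie(n)\to\ass_+(n)/K(n)\simeq\lie(n)$ is multiplication by
  $n$. Hence $\Theta$ is an isogeny with indices $d_n=c_nn^{(n-1)!}$. We
  get $d_1=1$ and
  \begin{equation*}
    d_n/d_{n-1}^n=\big(n/(n-1)\big)^{(n-1)!},
  \end{equation*}
  which is the stated formula.
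\end{proof}

The kernel $K$ is a classical object, see for instance \cite{labute}.
What we need from it here is the value of the index.

For the second example, let $Y_0(I)\subset\ass(I)$, for $|I|\geq2$, be
the span of the words that begin with the second smallest letter and end
with the smallest. It has the same rank as $\lieh(I)$.

\begin{proposition}
  \label{prop_theta0}
  For the inclusion of $Y_0$ in $\ass_+$, $\Theta$ is an isomorphism.
\end{proposition}
\begin{proof}
  The words not beginning with their smallest letter are exactly the
  products $yw$ with $y$ a word of $Y_0$. The factorisation is unique,
  since $y$ must end at the first letter smaller than the initial one.
  By (L1), $\lie$ is a complement to the span of these words.
\end{proof}

\section{The $\prelie$ operad}

With $[a,b]=a\sous b-b\sous a$, the pre-Lie identity reads
\begin{equation}
  \label{eq_prelie}
  (a\sous b)\sous c-(a\sous c)\sous b=a\sous[b,c].
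\end{equation}
The group $\prelie(I)$ has a basis of rooted trees on $I$, and
$s\sous t$ is the sum of the graftings of $t$ on the vertices of $s$
\cite{CL}. Thus $r_{\prelie}=T$. We use the same letter for an element
of $\lie$ and for its image in $\prelie$.

The following lemma expresses the known fact \cite{CL} that a free
pre-Lie algebra is a free module over the enveloping algebra of its Lie
algebra.

\begin{lemma}
  \label{lem_comb}
  There is an isomorphism of collections
  $S_1\otimes(\comm\circ\prelie)\to\prelie$ given by
  \begin{equation*}
    i\otimes t_1\otimes\dots\otimes t_k\longmapsto(\cdots(i\sous t_1)\cdots)\sous t_k .
  \end{equation*}
\end{lemma}
\begin{proof}
  If the $t_j$ are trees, the image is the tree with root $i$ and
  branches $t_1,\dots,t_k$, plus trees whose root has fewer than $k$
  children. The matrix is therefore unitriangular.
\end{proof}

It follows that the presentation of $\prelie$ by \eqref{eq_prelie} is
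valid over $\ZZ$. Indeed, in the operad given by this presentation,
every monomial has the form above with the $t_j$ in some order, and
\eqref{eq_prelie} reorders them modulo terms with smaller $k$. The
analogous map is thus surjective for that operad, and induction on the
arity identifies it with $\prelie$.

The $\sym$-module $\prelieh$ is generated by symbols $\bp st$, bilinear
and antisymmetric in $s,t\in\prelie$, subject to
\begin{equation}
  \label{eq_inv}
  \bp{a\sous b}c=\bp b{a\sous c}=\bp a{[b,c]}.
\end{equation}
For $i\in I$, the map $t\mapsto\bp it$ from $\prelie(I\setminus\{i\})$
to $\prelieh(I)$ is surjective by \eqref{eq_inv}. It is injective over
$\QQ$ because $\prelie$ is anticyclic \cite{ch_anti}, hence also over
$\ZZ$. We define $\Gamma_i(z)$ by $z=\bp i{\Gamma_i(z)}$.

The inclusion of \cite[\S\S\,8--9]{ch_fine} is $\lambda=\psi\theta$. Here
$\psi(i\otimes z)=i\sous\Gamma_i(z)$, and
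$\theta:\lieh(I)\to\ZZ I\otimes\prelieh(I)$ satisfies, for every
$i\in I$,
\begin{equation*}
  \theta(\ell)=\sum_{j\neq i}(i-j)\otimes\bp i{\ell_i^{\,j}},
\end{equation*}
where $\ell_i^{\,j}$ is the part of $\ell_i$ supported on trees with
root $j$. The coefficient of the basis vector $i$ is $\bp i{\ell_i}$.
Since this holds for every $i$, we obtain
\begin{equation}
  \label{eq_lambda}
  \lambda(\ell)=\sum_i i\sous\ell_i .
\end{equation}
The reader may take \eqref{eq_lambda} as the definition of $\lambda$.

\section{The indecomposables over $\ZZ$}

Let $\pi:\prelie\to\indec$ be the quotient by the span of the brackets.
Let $\refl(I)$ be the quotient of $\ZZ I$ by the vector
$\sum_{i\in I}i$. For $s\in\prelie(J)$ with $J\subset I$, write $\one_s$
for the class of $\sum_{j\in J}j$ in $\refl(I)$.

\begin{lemma}
  \label{lem_red}
  For $s\in\prelie(J)$ and $t\in\prelie$, one has
  \begin{equation*}
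    \pi(s\sous t)=\sum_{i\in J}\pi\big(i\sous\Gamma_i(\bp st)\big).
  \end{equation*}
\end{lemma}
\begin{proof}
  We use induction on $|J|$, the case $|J|=1$ being the definition of
  $\Gamma_i$. Let $s=a\sous b$. By \eqref{eq_inv} and the induction
  hypothesis for $a$ and for $b$, the right side is
  $\pi(a\sous[b,t]+b\sous(a\sous t))$. By \eqref{eq_prelie}, the argument
  of $\pi$ equals $s\sous t+[b,a\sous t]$.
\end{proof}

\begin{theorem}
  \label{th_mu}
  Over $\ZZ$, and hence over every commutative ring, the formulas
  \begin{equation*}
    \mu(i\otimes z)=\pi(i\sous\Gamma_i(z)),\qquad
    \sigma(\pi(s\sous t))=\one_s\otimes\bp st
  \end{equation*}
  define inverse isomorphisms of $\sym$-modules between
  $\refl\hada\prelieh$ and $\indec_{\geq2}$.
\end{theorem}
\begin{proof}
  For $z=\bp st=-\bp ts$ in $\prelieh(I)$, Lemma \ref{lem_red} gives
  \begin{equation*}
    \sum_{i\in I}\pi(i\sous\Gamma_i(z))=\pi(s\sous t)-\pi(t\sous s)=0 .
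  \end{equation*}
  So $\mu$ is well defined.

  By the presentation of $\prelie$, the product $\sous$ identifies
  $\indec_{\geq2}$ with the quotient of $\prelie\otimes\prelie$ by the
  elements
  \begin{equation*}
    s\otimes t-t\otimes s,\qquad
    (a\sous b)\otimes c-(a\sous c)\otimes b-a\otimes[b,c].
  \end{equation*}
  The formula for $\sigma$ sends the first to
  $(\one_s+\one_t)\otimes\bp st=0$. By \eqref{eq_inv}, it sends the second
  to
  \begin{equation*}
    \big((\one_a+\one_b)+(\one_a+\one_c)-\one_a\big)\otimes\bp{a\sous b}c=0 .
  \end{equation*}
  So $\sigma$ is well defined. The definition of $\Gamma_i$ gives
  $\sigma\mu=\id$, and Lemma \ref{lem_red} gives $\mu\sigma=\id$.
\end{proof}

\section{Reduction to words}
\label{sec_red}

Let $Y$ be a collection of free abelian groups of finite rank, zero in
arities $0$ and $1$, with a morphism $\kappa:Y\to\ass_+$. Let
$F=\freeop(Y)$. Following $\kappa$ by the map
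$i_1\cdots i_k\mapsto(\cdots(i_1\sous i_2)\cdots)\sous i_k$ gives a map
$Y\to\prelie$. It extends to a morphism of shuffle operads
$\Lambda:F\to\prelie$, and then to a morphism of left $\lie$-modules
\begin{equation*}
  \Phi:\lie\circ F\longrightarrow\prelie .
\end{equation*}
If $\kappa$ is a morphism of $\sym$-modules, so are $\Lambda$ and $\Phi$.

\begin{theorem}
  \label{th_red}
  If $\Theta$ is an isogeny, then $\Phi$ is an isogeny, $r_F=m$, and
  \begin{equation*}
    \ind(\Phi)=\frac{\ind(\Theta)(m)}{1-T}.
  \end{equation*}
\end{theorem}

The proof uses three lemmas. Set
\begin{equation*}
  L=\lie\circ F,\quad H=\ass\circ F,\quad H_+=\ass_+\circ F,\quad
  E=(Y\circ F)\otimes H .
\end{equation*}
The collection $H=\bigoplus_kF^{\otimes k}$ is spanned by words
$f_1\cdots f_k$ with letters in $F$. We call the number of factors from
$F$ the \textbf{length}. One has $L\subset H_+=F\otimes H$. Define a
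right action of $H$ on $\prelie$ and a map $\varepsilon:H_+\to\prelie$ by
\begin{equation*}
  t\cdot(f_1\cdots f_k)=(\cdots(t\sous\Lambda f_1)\cdots)\sous\Lambda f_k,
  \qquad\varepsilon(fh)=\Lambda(f)\cdot h
\end{equation*}
for $f\in F$ and $h\in H$. The map $\varepsilon$ is right $H$-linear. If
$\kappa_F=\kappa\circ\id_F$, the definition of $\Lambda$ says that
\begin{equation}
  \label{eq_Lambda}
  \varepsilon(\kappa_F(z))=\Lambda(g(z))\qquad\text{for }z\in Y\circ F .
\end{equation}

\begin{lemma}
  \label{lem_eps}
  For $u\in L$ and $t\in\prelie$, one has $t\cdot u=t\sous\Phi(u)$ and
  $\varepsilon(u)=\Phi(u)$.
\end{lemma}
\begin{proof}
  Both equalities hold for $u\in F$. Suppose that they hold for $u$ and
  $v$. The first holds for $uv-vu$ by \eqref{eq_prelie}. For the second,
  \begin{equation*}
    \varepsilon(uv-vu)=\varepsilon(u)\cdot v-\varepsilon(v)\cdot u=[\Phi u,\Phi v].\qedhere
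  \end{equation*}
\end{proof}

Define $\nu:E\to H_+$ by
\begin{equation*}
  \nu(z\otimes h)=\kappa_F(z)\,h-g(z)\,h .
\end{equation*}
Here $g(z)$ is a single letter, whereas $\kappa_F(z)$ is a combination of
words of length at least $2$. By \eqref{eq_Lambda}, one has
$\varepsilon\nu=0$. We take each of the two terms of $\nu$ in turn as
the leading one.

\begin{lemma}
  \label{lem_short}
  The map $\nu$ is injective, and $H_+=(S_1\otimes H)\oplus\nu(E)$.
\end{lemma}
\begin{proof}
  By \eqref{eq_free}, the map $z\otimes h\mapsto-g(z)h$ identifies
  $(S_1\otimes H)\oplus E$ with $F\otimes H=H_+$. Under this
  identification, the map equal to the inclusion on $S_1\otimes H$ and to
  $\nu$ on $E$ is the identity plus a map that strictly increases the
  length. The length is bounded by the arity, so this map is invertible.
\end{proof}

Let $q:L\to S_1\otimes H$ be the restriction to $L$ of the projection
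along $\nu(E)$.

\begin{lemma}
  \label{lem_long}
  If $\Theta$ is an isogeny, so is $q$, and $\ind(q)=\ind(\Theta)(r_F)$.
\end{lemma}
\begin{proof}
  Let $\beta:L\oplus E\to H_+$ be the inclusion on $L$ and $\nu$ on $E$.
  Grade its source by the number of factors from $F$ in
  \begin{equation*}
    L\oplus E=\big(\lie\oplus(Y\otimes\ass)\big)\circ F .
  \end{equation*}
  Then $\beta$ is the sum of $\Theta\circ\id_F$, which preserves the
  length, and of $z\otimes h\mapsto-g(z)h$, which strictly lowers it. By
  Lemma \ref{lem_ind}, $\beta$ is an isogeny with
  $\ind(\beta)=\ind(\Theta)(r_F)$. By Lemma \ref{lem_short}, the maps $q$
  and $\beta$ have isomorphic kernels and isomorphic cokernels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_red}]
  Lemma \ref{lem_eps} and $\varepsilon\nu=0$ give $\Phi=\varepsilon q$. By
  (L3), ordered multiplication identifies $\comm\circ L$ with $H$. For
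  $u_1,\dots,u_k\in L$, Lemma \ref{lem_eps} gives
  \begin{equation*}
    \varepsilon(i\,u_1\cdots u_k)=(\cdots(i\sous\Phi u_1)\cdots)\sous\Phi u_k .
  \end{equation*}
  Therefore $\Phi$ is the composite
  \begin{equation}
    \label{eq_factor}
    L\xrightarrow{\ q\ }S_1\otimes(\comm\circ L)
    \xrightarrow{\ \id\otimes(\id\circ\Phi)\ }S_1\otimes(\comm\circ\prelie)
    \xrightarrow{\ \sim\ }\prelie,
  \end{equation}
  where the last arrow is that of Lemma \ref{lem_comb}. In arity $n$, the
  middle arrow involves $\Phi$ only in arities less than $n$. By Lemma
  \ref{lem_long} and induction, $\Phi$ is an isogeny. Comparing ranks
  gives $-\log(1-r_F)=T$, that is $r_F=m$. Lemma \ref{lem_ind} applied to
  \eqref{eq_factor} now gives
  \begin{equation*}
    \ind(\Phi)=\ind(\Theta)(m)+xe^T\ind(\Phi),
  \end{equation*}
  and $xe^T=T$.
\end{proof}

\section{Proof of the conjectures}

Take $Y=\lieh$ with the morphism \eqref{eq_kappa}. By Lemma
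\ref{lem_eps} and \eqref{eq_lambda}, the restriction of $\Lambda$ to
$\lieh$ is $\lambda$. So the image of $\Lambda$ is $M$, and $\Phi$ is the
map of the introduction.

\begin{theorem}
  \label{th_index}
  The map $\Phi:\lie\circ\freeop(\lieh)\to\prelie$ is an isogeny. Its
  index in arity $n$ is
  \begin{equation*}
    \prod_{k=2}^n\Big(\frac k{k-1}\Big)^{a(n,k)},\qquad
    a(n,k)=\frac1k\sum_{j=0}^k(-1)^j\binom kj(n+1-j)^n .
  \end{equation*}
  The primes dividing this index are exactly the primes $p\leq n$.
\end{theorem}
\begin{proof}
  Proposition \ref{prop_theta}, Theorem \ref{th_red} and \eqref{eq_T} show
  that $\Phi$ is an isogeny with
  \begin{equation*}
    \ind(\Phi)=\sum_{k\geq2}\log\Big(\frac k{k-1}\Big)\frac{T'\,(1-e^{-T})^k}k .
  \end{equation*}
  Only the terms with $k\leq n$ contribute to $x^n$. Expanding the power
  and using \eqref{eq_T} gives the formula.

  By inclusion--exclusion, $k\,a(n,k)$ counts the maps from
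  $\{1,\dots,n\}$ to $\{1,\dots,n+1\}$ whose image contains
  $\{1,\dots,k\}$. The group $\sym_k$ acts freely on these maps. Hence the
  $a(n,k)$ are integers, and $a(n,2)>\dots>a(n,n)>a(n,n+1)=0$. The index
  is $\prod_{k=2}^nk^{a(n,k)-a(n,k+1)}$, with all exponents positive.
\end{proof}

For example, the indices in arities $2$, $3$ and $4$ are $2$, $2^7\,3^2$
and $2^{81}\,3^{22}$.

\begin{corollary}
  \label{cor_conj}
  Over $\QQ$, the sub-operad $M$ generated by $\lambda(\lieh)$ is the free
  operad on $\lieh$, and $\lie\circ M\to\prelie$ is an isomorphism. In
  arities at least $2$, the map $\sigma\pi\Lambda$ is an isomorphism from
  $\freeop(\lieh)$ to $\refl\hada\prelieh$.
\end{corollary}
\begin{proof}
  The map $\Phi\otimes\QQ$ is bijective, so its restriction
  $\Lambda\otimes\QQ$ is injective. Taking the quotient by the brackets
  shows that $\pi\Lambda$ is bijective over $\QQ$. The last statement then
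  follows from Theorem \ref{th_mu}.
\end{proof}

\begin{remark}
  The number of generators from $\lieh$ now defines a grading of
  $\prelie\otimes\QQ$. A link with the Ramanujan polynomials \cite{DR} was
  suggested at the end of \cite{ch_fine}, and it can be checked as follows.
  If $t$ marks this grading, the series of $M$ and $\prelie$ satisfy
  $m_t=x+t\,r_{\lieh}(m_t)$ and $T_t=-\log(1-m_t)$. Hence
  $T_t'=e^{T_t}/(1-tT_t)$. By induction, the $n$-th derivative of $T_t$ is
  $e^{nT_t}(1-tT_t)^{-n}Q_n\big(t/(1-tT_t)\big)$, where
  \begin{equation*}
    Q_1=1,\qquad Q_{n+1}(t)=n(1+t)Q_n(t)+t^2Q_n'(t).
  \end{equation*}
  This is the recurrence of the Ramanujan polynomials, and $Q_n(t)$ is the
  graded dimension of $\prelie(n)\otimes\QQ$.
\end{remark}

\section{Other rings of coefficients}
\label{sec_rings}

We keep $Y=\lieh$ and $F=\freeop(\lieh)$. Theorem \ref{th_index} shows
that $\Phi$ is not surjective modulo $p$. We first show that this defect
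forces relations in $M$.

\begin{proposition}
  \label{prop_growth}
  Let $p$ be a prime and $G$ the image of $\Phi\otimes\FF_p$. There is a
  real number $\xi>1/e$ such that $\dim G(n)\leq n!\,\xi^{-n}$ for all $n$.
\end{proposition}
\begin{proof}
  Let $r_G=\sum_n\dim G(n)\,x^n/n!$. Reducing \eqref{eq_factor} modulo $p$
  shows that $G$ lies in the image of $S_1\otimes(\comm\circ G)$. Thus
  $r_G\leq x\exp(r_G)$ coefficientwise. By Theorem \ref{th_index},
  $\dim G(n)=n^{n-1}$ for $n<p$ and $\dim G(p)<p^{p-1}$. The coefficient
  of $x^p/p!$ in $x\exp(r_G)$ is therefore $p^{p-1}$, and we get the
  stronger coefficientwise inequality
  \begin{equation*}
    r_G\leq x\exp(r_G)-x^p/p! .
  \end{equation*}
  Let $G_N$ be the truncation of $r_G$ at degree $N$. Choose $\xi>1/e$
  such that
  \begin{equation*}
    e\xi-\xi^p/p!\leq1\quad\text{and}\quad G_{p-1}(\xi)\leq1 .
  \end{equation*}
  This is possible because both inequalities are strict at $1/e$, the
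  second since $T(1/e)=1$. For $N\geq p$ one has
  $G_N(\xi)\leq\xi\exp(G_{N-1}(\xi))-\xi^p/p!$. By induction
  $G_N(\xi)\leq1$ for all $N$, which implies the bound.
\end{proof}

\begin{theorem}
  \label{th_rings}
  Let $R$ be a commutative ring, and $M_R$ the sub-operad of
  $\prelie\otimes R$ generated by the image of $\lambda$.
  \begin{enumerate}
  \item The map $\Phi\otimes R$ is surjective in arity $n$ if and only if
    $n!$ is invertible in $R$, and it is then bijective in that arity. In
    particular, $M_R$ generates $\prelie\otimes R$ as a left $\lie$-module
    if and only if $R$ is a $\QQ$-algebra, and it then does so freely.
  \item The map $\freeop(\lieh)\otimes R\to M_R$ is an isomorphism if and
    only if the additive group of $R$ is torsion-free.
  \end{enumerate}
\end{theorem}
\begin{proof}
  A square matrix over $R$ is surjective if and only if its determinant is
  a unit. So the first part follows from Theorem \ref{th_index}.

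  If $R$ is torsion-free, it is flat over $\ZZ$, and $\Lambda\otimes R$ is
  injective. Otherwise $R$ has an additive subgroup $\ZZ/p$ for some prime
  $p$. Since $r_F=m$, the rank of $F(n)$ is $(n-1)^{n-1}$. By Stirling's
  formula, this exceeds $n!\,\xi^{-n}$ for all large $n$. By Proposition
  \ref{prop_growth}, $\Lambda\otimes\ZZ/p$ has a nonzero kernel in these
  arities. As $F(n)$ is free, this kernel embeds in that of
  $\Lambda\otimes R$.
\end{proof}

No other equivariant choice of generators restores the factorisation in
positive characteristic.

\begin{proposition}
  Over a field of characteristic $p$, there is no $\sym$-module $Z$ with
  $Z(0)=0$ such that $\prelie\simeq\lie\circ Z$ as $\sym$-modules.
\end{proposition}
\begin{proof}
  One would have $\dim Z(1)=1$, so $\lie(p)$ would be a direct summand of
  $\prelie(p)$. A $p$-cycle fixes no rooted tree on $p$ vertices. Hence
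  $\prelie(p)$ is free over the group algebra of the cyclic group of order
  $p$. This algebra is local, so every direct summand is free and has
  dimension divisible by $p$. But $\dim\lie(p)=(p-1)!$.
\end{proof}

For collections, however, the factorisation holds with no restriction.

\begin{theorem}
  \label{th_mono}
  Over any commutative ring, the monomials
  \begin{equation*}
    \big((\cdots(2\sous i_3)\cdots)\sous i_n\big)\sous1,
  \end{equation*}
  where $n\geq2$ and $(i_3,\dots,i_n)$ is a permutation of $(3,\dots,n)$,
  freely generate a shuffle sub-operad $M_0$ of $\prelie$. The map
  $\lie\circ M_0\to\prelie$ is an isomorphism of collections.
\end{theorem}
\begin{proof}
  These monomials are the images of the words of $Y_0$. By Proposition
  \ref{prop_theta0} and Theorem \ref{th_red}, the map
  $\lie\circ\freeop(Y_0)\to\prelie$ has index $1$ in every arity. It is
  thus an isomorphism over $\ZZ$, and remains so after extension of
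  scalars.
\end{proof}

\section{Splittings of other operads}
\label{sec_split}

In this section we work with $\sym$-modules over a field $\Bbbk$ of
characteristic zero. Algebras and modules are taken in the category of
$\sym$-modules with the product $\otimes$. Let $\PP$ be a connected
operad, meaning that $\PP(0)=0$ and $\PP(1)=\Bbbk$.

\subsection{The criterion}

Let $U$ be the derivative of $\PP$, so that $U(I)=\PP(I\sqcup\{*\})$.
Composition at $*$ makes $U$ an associative algebra and $\PP$ a left
$U$-module. The free module $U\otimes S_1$ is the space of operations
with one marked input. Consider the maps
\begin{equation*}
  \PP\xrightarrow{\ \partial\ }U\otimes S_1\xrightarrow{\ D\ }\PP,
\end{equation*}
where $\partial$ sums over all markings and $D$ forgets the mark. The map
$D$ is $U$-linear, and $D\partial$ is multiplication by $n$ in arity $n$.
For $\PP=\lie$, these are the inclusion in $\ass_+$ and the Dynkin map.

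Let $K=\ker D$, and choose a sub-$\sym$-module $Y$ with
$K=Y\oplus U_+K$, where $U_+$ is the part of $U$ of positive arity. Then
$Y$ vanishes in arities $0$ and $1$. The action $U\otimes Y\to K$ is
surjective, and it is bijective if and only if $K$ is a free $U$-module.
Since $U\otimes S_1=\partial\PP\oplus K$, the same two statements hold for
\begin{equation*}
  \Theta:\PP\oplus(U\otimes Y)\longrightarrow U\otimes S_1,\qquad
  (v,\,u\otimes y)\longmapsto\partial v+uy .
\end{equation*}

A $\preP$-algebra is a $\PP$-algebra $A$ together with a structure of
$A$-module on a second copy of $A$, such that the identity is a
derivation from the algebra to the module. In other words, each marked
operation acts on $A$, with the marked input in the module, and each
operation of $\PP$ is the sum of its marked versions. The operad $\preP$
is the splitting of $\PP$ studied in \cite{BBGN,PBG}. It receives an
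operad morphism from $\PP$ and a map from $U\otimes S_1$. Restricting the
latter to $Y$ gives an operad morphism $\Lambda:\freeop(Y)\to\preP$, and
then a morphism of $\PP$-algebras
\begin{equation*}
  \Phi:\PP\circ\freeop(Y)\longrightarrow\preP .
\end{equation*}

\begin{theorem}
  \label{th_split}
  The map $\Phi$ is always surjective. It is bijective if and only if $K$
  is a free $U$-module.
\end{theorem}
\begin{proof}
  Set $F=\freeop(Y)$, $L=\PP\circ F$, $H=U\circ F$ and
  $E=H\otimes(Y\circ F)$. A subscript $F$ on a map means $-\circ\id_F$. We
  use standard facts on the free $\PP$-algebra $L$, see
  \cite[\S\,12.3]{LV}: its modules are the left $H$-modules, and its
  universal derivation is $\partial_F:L\to H\otimes F$, which sends
  $f\in F$ to $1\otimes f$.

  The objects $L$, $E$ and $H\otimes F$ are all of the form $Q\circ F$. They
  are graded by the length, and also by the \textbf{weight}, which is the
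  total number of generators from $Y$ inside the factors from $F$. Let
  $\gamma:L\oplus E\to H\otimes F$ be zero on $L$ and send $h\otimes z$ to
  $h\otimes g(z)$. It strictly lowers the length and raises the weight by
  one. Put $\beta=\Theta_F-\gamma$. Its restriction to $L$ is $\partial_F$,
  and its restriction $\nu$ to $E$ is $H$-linear.

  Choose an equivariant section $\tau$ of $\Theta$. Then
  $\beta\tau_F=\id-\gamma\tau_F$, and $\gamma\tau_F$ is nilpotent in each
  arity. Hence $\beta$ has the right inverse
  \begin{equation}
    \label{eq_section}
    \tau_F\sum_{j\geq0}(\gamma\tau_F)^j,
  \end{equation}
  and $\beta$ is bijective if $\Theta$ is.

  The second copy of $\preP$ is an $H$-module through $\Phi$. Let
  $\varepsilon:H\otimes F\to\preP$ be the $H$-linear map with
  $\varepsilon(1\otimes f)=\Lambda(f)$. Then $\varepsilon\nu=0$ by the
  definition of $\Lambda$. Also $\varepsilon\partial_F=\Phi$, since both
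  sides are derivations that agree on $F$.

  \textsc{First step: surjectivity.} Since $\beta$ is surjective,
  $\Phi(L)=\varepsilon(H\otimes F)$. This is an $H$-submodule, so it is
  closed under all marked operations. It contains $S_1$, which generates
  the algebra $\preP$. Hence $\Phi$ is surjective.

  \textsc{Second step: sufficiency.} Suppose that $K$ is free. Then $\beta$
  is bijective, so $\partial_F$ induces a bijective derivation from $L$ to
  the $H$-module $(H\otimes F)/\nu(E)$. Transporting the module structure
  makes $L$ a $\preP$-algebra. Let $\Psi:\preP\to L$ be the morphism of
  $\preP$-algebras that is the identity on $S_1$.

  Let $z=y\otimes f_1\otimes\dots\otimes f_k\in Y\circ F$. The value of the
  operation $y$ on $f_1,\dots,f_k$ in $L$ corresponds to the class of
  $\Theta_F(1\otimes z)$. Modulo $\nu(E)$, this is
  $1\otimes g(z)=\partial_F(g(z))$. So that value is $g(z)$. By induction
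  on the arity, $\Psi\Lambda$ is the inclusion of $F$ in $L$. As $\Psi\Phi$
  is a morphism of $\PP$-algebras, it is the identity, and $\Phi$ is
  injective.

  \textsc{Third step: necessity.} Suppose that $\Phi$ is injective. Let
  $r=\sum_ju_j\otimes y_j$ lie in the kernel of $U\otimes Y\to K$, with
  $u_j$ of arity $n_j$. Regard $r$ as an element of $E$ of weight zero. The
  element $\omega=\gamma(r)=-\nu(r)$ has weight one, and
  $\varepsilon(\omega)=0$. Apply \eqref{eq_section} to $\omega$, and let $b$
  be the component of the result in $L$. Then
  $\Phi(b)=\varepsilon(\omega)=0$, so $b=0$.

  The component of $\tau$ in $\PP$ is $D/n$ in arity $n$. The part of weight
  one of $L$ is $U\otimes Y$, and the part of weight one of $b$ comes from
  $\tau_F(\omega)$ alone. Therefore
  \begin{equation*}
    \sum_j\frac1{n_j+1}\,u_j\otimes y_j=0 .
  \end{equation*}
  Separating the terms according to $n_j$ gives $r=0$. So $K$ is free.
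\end{proof}

\subsection{Examples}

For $\PP=\lie$, Proposition \ref{prop_theta} allows the choice
$Y=\kappa(\lieh)$, and we recover the factorisation of Corollary
\ref{cor_conj}.

For the associative operad, $\preP$ is the dendriform operad. A basis of
$K$ is given by the differences between two adjacent markings of the same
word. So $K$ is free on its part of arity $2$, and we obtain the following
statement. It combines and refines two known facts: free dendriform
algebras are free as associative algebras (see \cite{LR}), and the
operation below satisfies no relation \cite{BLod}.

\begin{corollary}
  The operation $a\prec b-a\succ b$ generates a free sub-operad of the
  dendriform operad. This sub-operad freely generates the dendriform operad
  as a left module over the associative operad.
\end{corollary}

For $\PP=\prelie$, the splitting is the operad of L-dendriform algebras
\cite{BBGN}.

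\begin{corollary}
  The L-dendriform operad is freely generated, as a left $\prelie$-module,
  by a free sub-operad with $n(n-1)^{n-2}$ generators in each arity
  $n\geq2$.
\end{corollary}
\begin{proof}
  The algebra $U$ is generated by the elements $*\sous a$ and $a\sous*$ for
  $a\in\prelie$. By \eqref{eq_prelie} and Corollary \ref{cor_conj}, those of
  the first kind are needed only for $a\in M$. The identity
  $(a\sous b)\sous*=(a\sous*)\sous b+a\sous[b,*]$ shows that those of the
  second kind are needed only for $a\in S_1$. Since
  $r_U=T'=1/(1-x-m)$, the algebra $U$ is the tensor algebra on
  $S_1\oplus M$. Its trivial module has a free resolution of length one, so
  $\operatorname{Tor}_1^U(\Bbbk,K)=\operatorname{Tor}_2^U(\Bbbk,\prelie)=0$
  and $K$ is free. Theorem \ref{th_split} applies, and
  $r_Y=x-T/T'=xT$.
\end{proof}

For the commutative operad, whose splitting is the Zinbiel operad, $Y$ has
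dimension $1$ and is concentrated in arity $2$. Then $(U\otimes Y)(3)$ has
dimension $3$ and $K(3)$ has dimension $2$. In this case $\Phi$ is
surjective but not injective.

\end{document}
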